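\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\Po}{\mathring{P}}

\begin{document}

\title[Toric Calabi-Yau cones with cone angles]{A direct construction of toric Calabi-Yau cones with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Borbon and Legendre on existence and uniqueness of toric Calabi-Yau cone metrics with cone angles along the invariant divisors. No existence or uniqueness theorem for K\"ahler-Einstein metrics or Monge-Amp\`ere equations is assumed. The main point is that the boundary behaviour of the variational solution follows from Pogorelov's interior computation, applied once to the K\"ahler potential and once to the symplectic potential.
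\end{abstract}

\maketitle

\section{Introduction}

On a toric K\"ahler cone, the Ricci-flat equation reduces to a real Monge-Amp\`ere equation on a polytope, and cone angles along the invariant divisors become boundary conditions. Martelli--Sparks--Yau \cite{MSY} showed that the Reeb vector field of a smooth solution minimizes the volume, and Futaki--Ono--Wang \cite{FOW} proved existence. De Borbon--Legendre \cite{dBL} extended these results to all toric cones with smooth link by allowing conical singularities.

The proof in \cite{dBL} is a reduction to a theorem of Legendre \cite{Leg}, which holds all the analysis. That theorem is obtained by the continuity method of Wang--Zhu \cite{WZ} and Donaldson \cite{Don}, after extending theorems of Yau and Zhu to polytopes that need not be rational. A second route is variational. Berman--Berndtsson \cite{BB} solve the equation in the interior of any convex body, but this does not give the boundary conditions. For cones without cone angles, Berman \cite{Ber} obtains smoothness across the divisors by combining \cite{BB} with a transversal version of the Laplacian estimates for singular K\"ahler-Einstein metrics.

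In this paper we prove the theorem of \cite{dBL}, including the analysis, by reading the boundary conditions directly off the variational solution. There is no continuity path, approximating family, reference metric or Futaki invariant.

\subsection{Main results}

Let \((X,\omega)\) be a toric K\"ahler cone, without its apex, with torus \(\bT=\R^{n+1}/2\pi\Z^{n+1}\), \(n\geq 1\), and smooth compact link. Write its moment cone as
\[
C=\{\mu\in\R^{n+1}\setminus\{0\} \,|\, \ell_a(\mu)\geq 0,\ a=1,\dots,d\},
\]
where the \(\ell_a\) are the primitive integral linear forms of the facets, and let \(D_a\subset X\) be the divisor over \(\{\ell_a=0\}\). The cone \(C\) is strictly convex and, as the link is smooth, its compact cross sections are simple polytopes \cite{Ler}: exactly \(n\) facets meet at each vertex. Denote by \(C_0\) the interior of \(C\) and by \(C_0^*\) the interior of the dual cone. The \emph{angles' cone} is
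\[
\mB=\{(\ell_1(p),\dots,\ell_d(p)) \,|\, p\in C_0\}\subset\R^d_{>0}.
\]
Metrics with cone angles are understood as in \cite{dBL}, see Definition \ref{def:metric}.

\begin{theorem}[de Borbon--Legendre]\label{MAIN}
The compatible \(\bT\)-invariant Calabi-Yau cone metrics on \((X,\omega)\) with cone angles \(2\pi\beta_a\) along the \(D_a\) form an \((n+1)\)-parameter family, which can be described in two ways.
\begin{itemize}
\item Given \(\xi\in C_0^*\), exactly one \(\beta\in\R^d_{>0}\) occurs for such a metric with Reeb vector \(\xi\), and it lies in \(\mB\).
\item Given \(\beta\in\mB\), exactly one \(\xi\in C_0^*\) occurs as the Reeb vector of such a metric with angles \(2\pi\beta_a\).
\end{itemize}
In both cases the metric is determined up to isometry.
\end{theorem}

More precisely, \(\xi\) and \(\beta\) correspond to each other when
\begin{equation}\label{eq:angles}
\beta_a=\ell_a(p_\xi)\ \text{ for all } a,\qquad
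p_\xi:=\text{barycenter of } C\cap\{\langle\xi,\cdot\rangle=n+1\}.
\end{equation}

Theorem \ref{MAIN} will follow from a statement about polytopes. Let
\[
P=\{x\in\R^n \,|\, L_a(x)\geq0,\ a=1,\dots,d\},\qquad L_a=1+\langle\nu_a,\cdot\rangle,
\]
be a compact simple polytope with \(d\) facets and interior \(\Po\). For \(\lambda\in\R^d_{>0}\), let \(\mS(P,\lambda)\) be the set of functions \(u\) such that \(u-\sum_a\lambda_aL_a\log L_a\) is smooth on \(P\), up to the boundary, and the restriction of \(u\) to \(\Po\), and to the relative interior of each face of positive dimension, has positive definite Hessian. We write \(\mS(P)\) if all \(\lambda_a=1\).

\begin{theorem}\label{POLY}
If the barycenter of \(P\) is the origin, then the equation
\begin{equation}\label{eq:KE}
\log\det D^2u=\langle x,\nabla u\rangle-u
\end{equation}
has a solution \(u\in\mS(P)\), unique up to adding a linear function. Moreover, \(u-L_a\log L_a\) is convex for every \(a\).
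\end{theorem}

The first sentence is the result of \cite{Leg} that is quoted in \cite{dBL}. The convexity in the second sentence is what drives our proof of it.

\subsection{Legendre duality, Pogorelov's computation and boundary conditions}

Let \(\phi(y)\) be the Legendre transform of the variational solution \(u(x)\), where \(y=\nabla u(x)\). Pogorelov's maximum principle argument \cite{Pog}, applied to \(\phi\), gives the sharp inequality
\[
D^2\phi(\nu_a,\nu_a)\leq L_a .
\]
This says that \(u-L_a\log L_a\) is convex. It also says that \(\log L_a\) is subharmonic, up to a bounded error, for the linearized operator. So the functions \(\log L_a\) can serve as cut-offs when the same argument is applied to \(u\). Near a vertex, in coordinates with \(L_i=1+x_i\), the outcome is that \(e^{y_i}u_{ii}\) is bounded. This amounts to a \(C^{1,1}\) bound for the K\"ahler potential in the complex chart \(|z_i|^2=e^{y_i}\), where the divisors are interior points. Both maximum principles take place on compact subsets of \(\Po\), so no prior control of the Hessian near \(\p P\) is needed. This is why no approximation is required.

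Besides convex analysis, Morrey's inequality, Schauder theory and Whitney's theorem on even functions, we quote two general interior regularity theorems. In both, \(f\) is a positive Lipschitz function bounded away from zero, and the conclusion holds for some \(\alpha>0\).
\begin{itemize}
\item[(R1)] Let \(\Omega\subset\R^n\) be bounded, open and convex. If a convex \(\phi\in C^0(\bar\Omega)\) is constant on \(\p\Omega\) and solves \(\det D^2\phi=f\) in the sense of Alexandrov, then \(\phi\in C^{2,\alpha}_{\rm loc}(\Omega)\). This is due to Caffarelli \cite{Caf1,Caf2}.
\item[(R2)] If a \(C^{1,1}\) function \(\psi\) on a ball in \(\C^n\) satisfies \((\psi_{z_i\bar z_j})\geq0\) and \(\det(\psi_{z_i\bar z_j})=f\) almost everywhere, then \(\psi\in C^{2,\alpha}_{\rm loc}\). See \cite{DZZ}. The equation is then concave and uniformly elliptic, so this is a form of the Evans--Krylov theorem, cf.\ \cite{CC,Wang}.
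\end{itemize}

The contribution of this paper is the boundary argument of \S\ref{ss:pog}--\S\ref{ss:bdry}; the other steps are short versions of known ones. The reduction in \S\ref{ss:pot} goes back to \cite{MSY,Abr}. The duality in \S\ref{ss:angles} is classical \cite{Vin,Gig} and is used in \cite{MSY,dBL,Ber}. The variational argument of \S\ref{ss:var}, with its use of Morrey's inequality, is that of \cite{BB}, see also \cite{CEK}. The uniqueness argument is a linearized form of the transport proof of Pr\'ekopa's inequality, cf.\ \cite{CEK}.

As for the boundary argument, the closest result we know to the first estimate is Klartag's bound \(\Delta\phi\leq2\max_P|x|^2\), proved in \cite{Kla} with the same linearized operator. It does not see the decay at the facets. The second estimate is a gradient bound for the holomorphic functions \(z_i\), in the spirit of Cheng--Yau \cite{CY}. Adding a small barrier to keep a maximum off a divisor is a standard device, see e.g.\ \cite{Jef}, and the charts at the vertices are those of \cite{Don,Leg}. Guillemin boundary conditions for Monge-Amp\`ere equations with a prescribed right hand side are studied, by other methods, in \cite{Rub,HS}.

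\section{Cone metrics and their transversal potentials}

\subsection{Action-angle coordinates}

The open set where \(\bT\) acts freely is \(X_0\cong C_0\times\bT\). In action-angle coordinates \((\mu,\theta)\), a compatible invariant K\"ahler metric reads
\[
g_G=G_{ij}\,d\mu_i\,d\mu_j+G^{ij}\,d\theta_i\,d\theta_j ,
\]
where \((G_{ij})\) is the Hessian of a function \(G\) on \(C_0\) and \((G^{ij})\) is its inverse \cite{Gui,Abr,MSY}. The following is the class of potentials of \cite[\S2.2]{dBL}.

\begin{definition}\label{def:metric}
For \(\xi\in C_0^*\) and \(\beta\in\R^d_{>0}\), let \(\mS_\xi(C,\beta)\) consist of the functions \(G\) such that
\begin{itemize}
\item[(i)] \(G-\frac12\sum_a\beta_a^{-1}\ell_a\log\ell_a\in C^\infty(C)\), and the restriction of \(G\) to \(C_0\), and to the relative interior of each face, has positive definite Hessian;
\item[(ii)] \(D^2G\) is homogeneous of degree \(-1\) and \(2G_{ij}\mu_j=\xi_i\).
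\end{itemize}
The metrics \(g_G\) with \(G\in\mS_\xi(C,\beta)\) are the \emph{toric K\"ahler cone metrics with Reeb vector \(\xi\) and cone angles \(2\pi\beta_a\) along \(D_a\)}. Such a metric is \emph{Calabi-Yau} if it is Ricci-flat on \(X_0\).
\end{definition}

The components of \(\nabla G+\sqrt{-1}\,\theta\) are local holomorphic coordinates, in which the metric has matrix \((G^{ij})\). So the Ricci form is \(\sqrt{-1}\,\p\bar\p\log\det D^2G\). A function of the real parts alone is pluriharmonic exactly when it is affine. Hence
\begin{equation}\label{eq:RF}
g_G \text{ is Calabi-Yau}\iff \log\det D^2G \text{ is an affine function of }\nabla G .
\end{equation}

\subsection{Symplectic potentials}\label{ss:pot}

Fix \(\xi\in C_0^*\) and \(\beta\in\R^d_{>0}\), and identify \(\xi^\perp\) with \(\R^n\). Put
\[
L_a(x)=\frac{\ell_a(p_\xi+x)}{\ell_a(p_\xi)},\qquad \lambda_a=\frac{\ell_a(p_\xi)}{\beta_a}.
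\]
The polytope \(P=\bigcap_a\{L_a\geq0\}\) is simple and has barycenter \(0\). Every point of \(C\) is uniquely of the form \(\mu=\tau(p_\xi+x)\) with \(\tau>0\) and \(x\in P\). The functions \((\tau,\tau x)\) are linear coordinates on \(\R^{n+1}\), and \(\langle\xi,\mu\rangle=(n+1)\tau\).

\begin{lemma}\label{lem:reduction}
Up to additive constants, the elements of \(\mS_\xi(C,\beta)\) are given by
\begin{equation}\label{eq:Gu}
2G=(n+1)\,\tau\log\tau+\tau\,u(x),\qquad u\in\mS(P,\lambda).
\end{equation}
The metric \(g_G\) is Calabi-Yau if and only if, for some \(q\in\R^n\) and \(c\in\R\),
\begin{equation}\label{eq:KEq}
\log\det D^2u=\langle x-q,\nabla u\rangle-u+c .
\end{equation}
\end{lemma}

\begin{proof}
The identity \(2G_{ij}\mu_j=\xi_i\) says that \(2\langle\mu,\nabla G\rangle-2G-(n+1)\tau\) is constant. Integrating along rays, this means that, up to a constant, \(G\) has the form \eqref{eq:Gu} for some function \(u\). For such \(G\),
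\[
2D^2G=(n+1)\frac{d\tau^2}{\tau}+\tau\,u_{ij}\,dx_i\,dx_j .
\]
So the homogeneity in (ii) is automatic, and the positivity conditions on \(G\) and \(u\) correspond face by face. The smoothness conditions correspond as well, because
\[
\beta_a^{-1}\ell_a\log\ell_a-\tau\lambda_aL_a\log L_a=\beta_a^{-1}\ell_a\log\big(\tau\ell_a(p_\xi)\big)\in C^\infty(C).
\]
In the linear coordinates \((\tau,\tau x)\) we have
\begin{align*}
\det(2D^2G)&=(n+1)\,\tau^{-n-1}\det D^2u,\\
2\nabla G&=\big((n+1)(1+\log\tau)+u-\langle x,\nabla u\rangle,\ \nabla u\big).
\end{align*}
In the affine relation \eqref{eq:RF}, the terms in \(\log\tau\) force the first component of \(2\nabla G\) to have coefficient \(-1\). What remains is \eqref{eq:KEq}.
\end{proof}

We denote the Legendre transform by a star. If \(u\in\mS(P,\lambda)\), extended by \(+\infty\) outside \(P\), then
\[
\phi(y):=u^*(y)=\max_{x\in P}\big(\langle x,y\rangle-u(x)\big).
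\]
The maximum is attained in \(\Po\), since at each boundary point the derivative of \(u\) towards the origin is \(-\infty\). Hence \(y=\nabla u(x)\) and \(x=\nabla\phi(y)\) are inverse diffeomorphisms between \(\Po\) and \(\R^n\), with
\[
\phi=\langle x,\nabla u\rangle-u,\qquad D^2\phi=(D^2u)^{-1}.
\]
As \(0\in\Po\), the function \(\phi\) grows at least linearly. Equation \eqref{eq:KE} becomes
\begin{equation}\label{eq:MA}
\det D^2\phi=e^{-\phi}.
\end{equation}

\section{Proof of Theorem \ref{MAIN}}

In this section we deduce Theorem \ref{MAIN} from Theorem \ref{POLY}, which is proved independently in Section \ref{s:poly}. The first item and the uniqueness of the metric are Proposition \ref{prop:reeb}. The second item then follows from Proposition \ref{prop:angles}.

\subsection{Fixing the Reeb vector field}

\begin{proposition}\label{prop:reeb}
The space \(\mS_\xi(C,\beta)\) contains a Calabi-Yau potential if and only if \eqref{eq:angles} holds. This potential is unique up to an affine function, so the metric is unique up to isometry.
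\end{proposition}

\begin{proof}
Let \(u\in\mS(P,\lambda)\) solve \eqref{eq:KEq}. We claim that \(q=0\) and all \(\lambda_a=1\).

The function \(\rho=\det D^2\phi=e^{\langle q,y\rangle-\phi-c}\) has integral \(|P|\), and its gradient \((q-\nabla\phi)\rho\) is integrable too. Therefore
\[
0=\int_{\R^n}\nabla\rho\,dy=\int_P(q-x)\,dx=|P|\,q .
\]
Next let \(x\) tend to a relative interior point of the facet \(\{L_a=0\}\). There \(D^2u-\lambda_aL_a^{-1}\nu_a\otimes\nu_a\) is smooth, and positive definite along the facet. So the left side of \eqref{eq:KEq} is \(-\log L_a+O(1)\). The right side is
\[
\lambda_a\langle\nu_a,x\rangle\log L_a+O(1)=-\lambda_a\log L_a+O(1).
\]
Thus \(\lambda_a=1\), which is \eqref{eq:angles}.

The constant \(c\) can be absorbed in \(u\). So, when \eqref{eq:angles} holds, Lemma \ref{lem:reduction} identifies Calabi-Yau potentials modulo affine functions with solutions of \eqref{eq:KE} in \(\mS(P)\) modulo linear functions. By Theorem \ref{POLY} there is exactly one.
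\end{proof}

\subsection{Fixing the cone angles}\label{ss:angles}

Since \((\ell_1,\dots,\ell_d)\) maps \(C_0\) bijectively onto \(\mB\), it remains to prove the following.

\begin{proposition}\label{prop:angles}
The map \(\xi\mapsto p_\xi\) is a bijection from \(C_0^*\) to \(C_0\).
\end{proposition}

\begin{proof}
Let \(V(\xi)=\int_Ce^{-\langle\xi,\mu\rangle}d\mu\). The probability measure \(V^{-1}e^{-\langle\xi,\mu\rangle}d\mu\) on \(C\) has mean \(-\nabla\log V\) and covariance \(D^2\log V>0\). Writing \(\mu=\tau(p_\xi+x)\), it is proportional to the product measure \(\tau^ne^{-(n+1)\tau}d\tau\,dx\), for which \(\tau\) has mean \(1\) and \(x\) has mean \(0\). Hence
\begin{equation}\label{eq:gradV}
p_\xi=-\nabla\log V(\xi).
\end{equation}
Given \(p\in C_0\), the solutions of \(p_\xi=p\) are thus the critical points of the strictly convex function \(W=\log V+\langle p,\cdot\rangle\) on \(C_0^*\).

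We have \(V(\xi)\geq c|\xi|^{-n-1}\) and \(\langle p,\xi\rangle\geq c|\xi|\) for some \(c>0\), so \(W\to\infty\) at infinity. If \(\xi_0\in\p C_0^*\), there is \(\mu_0\in C\) with \(\langle\xi_0,\mu_0\rangle=0\). Translating a ball in \(C\) by large multiples of \(\mu_0\) shows that \(V(\xi_0)=\infty\), and by Fatou's lemma \(W\to\infty\) at \(\xi_0\). So \(W\) has exactly one critical point.
\end{proof}

\section{Proof of Theorem \ref{POLY}}\label{s:poly}

From now on \(P\) has barycenter \(0\). We construct a solution in \S\ref{ss:var}, estimate it in \S\ref{ss:pog}, show that it lies in \(\mS(P)\) in \S\ref{ss:bdry}, and prove uniqueness in \S\ref{ss:unique}. A linear change of \(x\), with the dual change of \(y\), preserves \eqref{eq:KE} and \eqref{eq:MA} after adding a constant to \(u\). We make such changes freely. The letter \(K\) denotes positive constants that may change from line to line.

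\subsection{The solution in the interior}\label{ss:var}

\begin{proposition}\label{prop:interior}
Equation \eqref{eq:MA} has a smooth convex solution \(\phi\) on \(\R^n\), tending to \(+\infty\) at infinity, such that \(\nabla\phi\) is a diffeomorphism onto \(\Po\) and \(u=\phi^*|_{\Po}\) extends continuously to \(P\).
\end{proposition}

\begin{proof}
Scale so that \(|P|=1\). Let \(\mE\) be the set of convex \(\phi:\R^n\to\R\) such that \(u=\phi^*\) is integrable on \(P\) and \(+\infty\) outside \(P\). It contains the support function \(h_P\) of \(P\), and its elements are uniformly Lipschitz. They grow at least linearly, since \(u\) is finite, hence locally bounded, on \(\Po\). We maximize
\[
J(\phi)=\log\int_{\R^n}e^{-\phi}\,dy-\int_Pu\,dx
\]
over \(\mE\). Adding a constant to \(\phi\) does not change \(J\). Neither does translating \(\phi\), because linear functions have integral zero on \(P\). So we may normalize \(\min\phi=\phi(0)=0\). Then \(\min u=u(0)=0\) and \(\phi\leq h_P\).

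Let \(A=\int_Pu\) and fix a ball \(B_{2r}(0)\subset P\). For \(|x|\leq r\), the value \(u(x)\) is at most the average of \(u\) on \(B_r(x)\), so \(u(x)\leq KA\). By convexity \(u\leq1\) on the ball of radius \(r/(1+KA)\). Therefore
\begin{equation}\label{eq:coercive}
\phi(y)\geq\frac{r|y|}{1+KA}-1,\qquad J(\phi)\leq K+n\log(1+KA)-A .
\end{equation}
So \(J\) is bounded above, and \(A\) stays bounded along a normalized maximizing sequence \(\phi_k\). A subsequence converges locally uniformly to a convex \(\phi\leq h_P\), with \(0\leq\phi^*\leq\liminf\phi_k^*\). By Fatou's lemma, \eqref{eq:coercive} and dominated convergence, \(\phi\) lies in \(\mE\) and maximizes \(J\). Add a constant so that \(\int e^{-\phi}=1\).

For \(f\in C^0_c(\R^n)\) put \(u_s=(\phi+sf)^*\). Then \(u_s\) differs from \(u\) by at most \(|s|\sup|f|\), so \(u_s^*\in\mE\). Also \(u_s^*\leq\phi+sf\). Hence
\[
\log\int e^{-\phi-sf}dy-\int_Pu_s\,dx\ \leq\ J(u_s^*)\ \leq\ J(\phi),
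\]
with equality at \(s=0\). Let \(x\in\Po\) be a point where \(u\) is differentiable. The function \(\langle x,\cdot\rangle-\phi\) tends to \(-\infty\) and has the unique maximizer \(y_0=\nabla u(x)\). So maximizers \(y_s\) of \(\langle x,\cdot\rangle-\phi-sf\) tend to \(y_0\) as \(s\to0\), and
\[
-sf(y_0)\leq u_s(x)-u(x)\leq-sf(y_s).
\]
We can thus differentiate at \(s=0\) under the integrals, and we get
\begin{equation}\label{eq:push}
\int_{\R^n}fe^{-\phi}\,dy=\int_Pf(\nabla u)\,dx .
\end{equation}

For a Borel set \(E\), the subgradient image \(\p\phi(E)\) agrees with \(\{x\in\Po\,|\,\nabla u(x)\in E\}\) up to a null set. So \eqref{eq:push} is Equation \eqref{eq:MA} in the sense of Alexandrov. By (R1) on the sets \(\{\phi<R\}\) and Schauder theory, \(\phi\) is smooth with \(D^2\phi>0\). Then \(\nabla\phi\) is a diffeomorphism onto an open subset of \(P\), which is \(\Po\) because \(u\) has a subgradient at each interior point. Finally, \eqref{eq:push} gives
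\[
\int_P|\nabla u|^{n+1}dx=\int_{\R^n}|y|^{n+1}e^{-\phi}dy<\infty ,
\]
so \(u\) extends continuously to \(P\) by Morrey's inequality.
\end{proof}

\subsection{Pogorelov's computation and two estimates}\label{ss:pog}

Let \(\phi\) and \(u\) be as in Proposition \ref{prop:interior}; in particular \(u\) solves \eqref{eq:KE} on \(\Po\). We identify \(\R^n\) with \(\Po\) by \(x=\nabla\phi(y)\). Differentiating \eqref{eq:MA} gives \(\phi^{ij}\phi_{ijk}=-x_k\), so by the chain rule
\begin{equation}\label{eq:L}
\mL:=\phi^{ij}\frac{\p^2}{\p y_i\p y_j}=u^{ij}\frac{\p^2}{\p x_i\p x_j}-x_k\frac{\p}{\p x_k}.
\end{equation}
In particular
\[
\mL y_i=0,\qquad \mL x_i=-x_i,\qquad \mL\phi=n .
\]

\begin{lemma}\label{lem:pog}
Let \(U\) be either \(\phi\) in the coordinates \(y\), or \(u\) in the coordinates \(x\). For a constant vector \(\zeta\neq0\) put \(t=\p_\zeta U\) and \(w=\p^2_\zeta U\). Let \(\eta\) be a smooth function, and \(f\) a smooth function on the range of \(t\). At a positive local maximum of \(\eta\,w\,e^{f(t)}\),
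\begin{equation}\label{eq:pog}
f''(t)\,w+f'(t)\,\mL t\ \leq\ 1-\frac{\mL\eta}{\eta}+\frac{(\p_\zeta\eta)^2}{\eta^2w}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \(\p_\zeta^2\) to \(\log\det D^2\phi=-\phi\), or to \eqref{eq:KE}. By \eqref{eq:L} the result is
\[
\mL w=U^{ik}U^{jl}t_{ij}t_{kl}\mp w ,
\]
with the minus sign for \(\phi\) and the plus sign for \(u\). Choose linear coordinates in which, at the maximum point, \(D^2U\) is the identity and \(\zeta=(\sqrt w,0,\dots,0)\). At this point \(t_i=\sqrt w\,\delta_{i1}\) and \(w_i=\sqrt w\,t_{1i}\). Hence
\[
\mL\log w\ \geq\ -1+\frac1w\Big(\sum_{i,j}t_{ij}^2-\sum_jt_{1j}^2\Big)\ \geq\ -1+\sum_{i>1}\frac{t_{i1}^2}{w}\ =\ -1+\sum_{i>1}\frac{w_i^2}{w^2},
\]
while
\[
\mL\log\eta=\frac{\mL\eta}{\eta}-\frac{(\p_\zeta\eta)^2}{\eta^2w}-\sum_{i>1}\frac{\eta_i^2}{\eta^2},\qquad
\mL f(t)=f''(t)\,w+f'(t)\,\mL t .
\]
The gradient of \(\log w+\log\eta+f(t)\) vanishes, so \(w_i/w=-\eta_i/\eta\) for \(i>1\). The two sums over \(i>1\) therefore cancel, and \(\mL(\log w+\log\eta+f(t))\leq0\) gives \eqref{eq:pog}.
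\end{proof}

\begin{lemma}\label{lem:first}
For every \(a\) we have \(D^2\phi(\nu_a,\nu_a)\leq L_a\). Consequently \(\mL\log L_a\geq-1\), and \(u-L_a\log L_a\) is convex.
\end{lemma}

\begin{proof}
Take \(U=\phi\) and \(\zeta=\nu_a\), so that \(t=L_a-1\) is bounded and \(\mL t=-t\). Take \(f(t)=-\log(1+t)\) and \(\eta=R-\phi\), with \(R\) large. The set \(\{\eta\geq0\}\) is compact, so \(M=\eta w/L_a\) has a positive maximum. There \eqref{eq:pog} reads
\[
\frac{w}{L_a^2}\leq\frac1{L_a}+\frac n\eta+\frac{t^2}{\eta^2w},
\qquad\text{that is,}\qquad
M\leq\eta+nL_a+\frac{t^2}{M}.
\]
Thus \((R-\phi)\,w/L_a\leq R+K\) everywhere, with \(K\) independent of \(R\). Divide by \(R\) and let \(R\to\infty\) to get \(w\leq L_a\). It follows that
\[
\mL\log L_a=-1+\frac{L_a-w}{L_a^2}\geq-1 .
\]
By Cauchy--Schwarz, \(\langle\nu_a,v\rangle^2\leq w\,D^2u(v,v)\) for every vector \(v\). So \(D^2u\geq L_a^{-1}\nu_a\otimes\nu_a=D^2(L_a\log L_a)\).
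\end{proof}

Now fix a vertex \(b\) of \(P\). As \(P\) is simple, we can number the facets and choose linear coordinates so that
\begin{equation}\label{eq:vertex}
L_i=1+x_i\ \ (i\leq n),\qquad b=(-1,\dots,-1),\qquad L_a(b)>0\ \ (a>n).
\end{equation}
For \(0<\kappa<1\) let
\[
P_\kappa=\{x\in\Po \,|\, L_a(x)\geq\kappa\text{ for all }a>n\}.
\]
Until the end of \S\ref{ss:bdry}, repeated indices are not summed.

\begin{lemma}\label{lem:second}
For each \(\kappa\) there is \(K\) such that, on \(P_\kappa\) and for \(i\leq n\),
\[
{\rm(a)}\quad e^{y_i}\leq KL_i,\qquad\qquad{\rm(b)}\quad e^{y_i}u_{ii}\leq K .
\]
\end{lemma}

\begin{proof}
(a) Starting at any point of \(P_\kappa\), we can increase \(x_i\) by an amount depending only on \(\kappa\) without leaving \(P\). The function \(u-L_i\log L_i\) is convex and bounded. So its \(x_i\)-derivative, which is \(y_i-\log L_i-1\), is bounded above on \(P_\kappa\).

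(b) Fix \(x^0\in P_\kappa\), let \(\delta=L_i(x^0)\), and set
\[
\eta=3+d\,|\log\kappa|+\Big(\log\frac{L_i}{\delta}-\frac{L_i}{\delta}\Big)+\sum_{a>n}\log L_a+\varepsilon\sum_{j\leq n,\ j\neq i}\log L_j .
\]
Here \(\varepsilon\in(0,1)\) is chosen so small that \(\eta(x^0)\geq1\). The constants below do not depend on \(x^0\) or \(\varepsilon\); note that \(\delta\leq K\).

Since \(\eta\to-\infty\) at \(\p P\), the set \(Z=\{\eta\geq0\}\) is compact in \(\Po\). Every term of \(\eta\) is at most \(K\), so on \(Z\) every term is also at least \(-K\). Hence \(K^{-1}\delta\leq L_i\leq K\delta\) on \(Z\), and \(Z\subset P_{\kappa'}\) with \(\kappa'\) independent of \(x^0\) and \(\varepsilon\). It follows that, on \(Z\),
\begin{equation}\label{eq:cutoff}
e^{y_i}\leq K\delta,\qquad -\mL\eta\leq d+\frac1\delta,\qquad \Big|\frac{\p\eta}{\p x_i}\Big|\leq\frac K\delta .
\end{equation}
The first bound is (a) for \(\kappa'\). The second follows from \(\mL\log L_a\geq-1\) and \(\mL L_i=1-L_i\leq1\). The third holds because the last sum in \(\eta\) does not depend on \(x_i\).

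Apply Lemma \ref{lem:pog} with \(U=u\) and \(\p_\zeta=\p/\p x_i\), so that \(t=y_i\), \(w=u_{ii}\) and \(\mL t=0\). Take \(f(t)=t+e^t/\delta\), and put \(M=\eta\,e^tw\). At a maximum point of \(\eta we^{f(t)}=M\exp(e^t/\delta)\) on \(Z\), multiply \eqref{eq:pog} by \(\delta\eta\) and use \eqref{eq:cutoff}:
\[
M\ \leq\ \delta\eta-\delta\,\mL\eta+\frac{\delta\,e^t\,(\p_\zeta\eta)^2}{M}\ \leq\ K+\frac KM .
\]
So \(M\leq K\) at that point. Since \(1\leq\exp(e^t/\delta)\leq K\) on \(Z\), we get \(M\leq K\) on all of \(Z\). Evaluating at \(x^0\) gives (b).
\end{proof}

\subsection{The boundary conditions}\label{ss:bdry}

We keep the coordinates \eqref{eq:vertex}. For \(z\in(\C^*)^n\) define
\[
\psi(z)=\phi(y)+y_1+\dots+y_n,\qquad y_i=\log|z_i|^2 .
\]
Then \(\psi=\phi(y)-\langle b,y\rangle\geq-u(b)\) and \(\p\psi/\p y_i=L_i\). Thus
\begin{equation}\label{eq:derivs}
\psi_{z_i}=\frac{L_i}{z_i},\qquad
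\psi_{z_i\bar z_j}=\frac{\phi_{ij}}{z_i\bar z_j},\qquad
\psi_{z_iz_j}=\frac{\phi_{ij}-\delta_{ij}L_i}{z_iz_j},
\end{equation}
and \eqref{eq:MA} becomes
\begin{equation}\label{eq:CMA}
\det(\psi_{z_i\bar z_j})=e^{-\psi}.
\end{equation}

\begin{lemma}\label{lem:chart}
The function \(\psi\) extends smoothly to \(\C^n\). On bounded subsets of \((\C^*)^n\), the ratios \(L_i/|z_i|^2\) are bounded below by positive constants.
\end{lemma}

\begin{proof}
Fix \(R>0\) and consider the region where \(y_i\leq R\) for all \(i\). For \(a>n\), the function \(F=u-L_a\log L_a\) is convex and continuous on \(P\). Therefore
\[
K\ \geq\ \langle\nabla F(x),b-x\rangle=-\sum_{i\leq n}L_i(x)\,y_i-\big(1+\log L_a(x)\big)\big(L_a(b)-L_a(x)\big).
\]
This bounds \(-L_a(b)\log L_a(x)\) from above. So the region lies in some \(P_\kappa\), and Lemma \ref{lem:second} applies to it. Part (a) is the second assertion.

Consider the positive definite matrix \(H=(\phi_{ij}/|z_i||z_j|)\). By part (b),
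\[
\operatorname{tr}H^{-1}=\sum_ie^{y_i}u_{ii}\leq K,\qquad\text{and}\qquad\det H=e^{-\psi}\leq K .
\]
So \(H\) is bounded. In particular \(\p L_i/\p y_i=\phi_{ii}\leq Ke^{y_i}\). As \(y_i\to-\infty\), the positive function \(L_i=\p\psi/\p y_i\) decreases to \(0\), because \(\psi\) is bounded below. Integrating gives \(L_i\leq K|z_i|^2\).

Hence all the derivatives in \eqref{eq:derivs} are bounded on the region. The coordinate hyperplanes have real codimension two, so a generic segment misses them. It follows that \(\psi\) and its gradient are Lipschitz on the region. As \(R\) is arbitrary, \(\psi\) extends to a locally \(C^{1,1}\) function on \(\C^n\), which has positive complex Hessian and satisfies \eqref{eq:CMA} almost everywhere. By (R2) and Schauder theory it is smooth.
\end{proof}

\begin{proposition}
The function \(u\) belongs to \(\mS(P)\).
\end{proposition}

\begin{proof}
Let \(x^*\in\p P\), and take for \(b\) a vertex of the smallest face containing \(x^*\). Then \(L_a(x^*)>0\) for \(a>n\).

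On \(\R^n\subset\C^n\) the function \(\psi\) is even in each variable. By Whitney's theorem \cite{Whi,Sch}, \(\psi=\Psi(s)\) with \(s_i=|z_i|^2\) and \(\Psi\in C^\infty(\R^n)\). Write \(\Psi_i=\p\Psi/\p s_i\) and define
\[
T(s)=b+\big(s_1\Psi_1(s),\dots,s_n\Psi_n(s)\big).
\]
On the open positive orthant \(s_i\Psi_i=L_i\). So \(T\) maps this orthant bijectively onto \(\Po\), with inverse \(s(x)=(e^{y_1},\dots,e^{y_n})\), and \(\det DT=\det(\phi_{ij}/s_j)=e^{-\Psi}\) there. By continuity and Lemma \ref{lem:chart}, \(\det DT\) and all the \(\Psi_i\) are positive on the closed orthant.

By Lemma \ref{lem:second}(a), \(s(x)\) stays bounded as \(x\to x^*\). Let \(s^*\) be an accumulation point, so that \(T(s^*)=x^*\). Then \(T\) has a smooth local inverse sending \(x^*\) to \(s^*\). Since \(\Psi_i>0\) near \(s^*\), this inverse sends nearby points of \(\Po\) into the open orthant, and so it agrees with \(s(x)\) at those points. Thus \(s(x)\) extends smoothly across \(x^*\), and so does
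\[
\frac{\p}{\p x_i}\Big(u-\sum_{j\leq n}L_j\log L_j\Big)=\log\frac{s_i}{L_i}-1=-\log\Psi_i(s(x))-1 .
\]
The terms \(L_a\log L_a\) with \(a>n\) are smooth near \(x^*\). We conclude that \(u-\sum_aL_a\log L_a\in C^\infty(P)\).

Finally, Lemma \ref{lem:first} gives \(D^2u\geq\frac1d\sum_aL_a^{-1}\nu_a\otimes\nu_a\geq K^{-1}\mathrm{Id}\) on \(\Po\). So \(u-|x|^2/(2K)\) is convex on \(P\), and the Hessian of \(u\) along each face is positive definite.
\end{proof}

\subsection{Uniqueness}\label{ss:unique}

Let \(u,\tilde u\in\mS(P)\) be any two solutions of \eqref{eq:KE}, and put \(f=\tilde u-u\in C^\infty(P)\). Exchanging them if necessary, assume \(\int_Pf\,dx\leq0\). Let \(\phi=u^*\) and let \(\mL\) be the operator \eqref{eq:L} of \(u\). By strict concavity of \(\log\det\),
\[
\langle x,\nabla f\rangle-f=\log\det D^2\tilde u-\log\det D^2u\leq u^{ij}f_{ij},
\]
with equality only where \(D^2f=0\). In other words \(\mL f+f\geq0\). Now
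\[
e^{-\phi}\mL f=\operatorname{div}_y\big(e^{-\phi}\,(\nabla f)\circ\nabla\phi\big),
\]
and the vector field on the right decays exponentially. Integrating over large balls and using \(e^{-\phi}dy=dx\), we find
\[
0\leq\int_{\R^n}(\mL f+f)\,e^{-\phi}dy=\int_Pf\,dx\leq0 .
\]
So \(D^2f\equiv0\) and \(\int_Pf\,dx=0\), which means that \(f\) is linear. This completes the proof of Theorem \ref{POLY}, and with it the proof of Theorem \ref{MAIN}. \qed

\section{Examples}

We test the estimates and the normalization in \eqref{eq:angles} on two cones considered in \cite{dBL}.

\subsection{Flat cones}

The product of \(n+1\) flat two-dimensional cones of angles \(2\pi\beta_a\) has the positive orthant as moment cone, and \(\xi=(\beta_1^{-1},\dots,\beta_{n+1}^{-1})\). So \(p_\xi=\beta\), as \eqref{eq:angles} requires. Here \(P\) is a simplex, \(\sum_aL_a=n+1\), and \(u=\sum_aL_a\log L_a\) up to a constant. In the coordinates \eqref{eq:vertex},
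\[
\phi_{ii}=L_i-\frac{L_i^2}{n+1},\qquad
e^{y_i}=\frac{L_i}{L_{n+1}},\qquad
e^{y_i}u_{ii}=\frac{L_i+L_{n+1}}{L_{n+1}^2}.
\]
Thus Lemma \ref{lem:first} is sharp at the facets, and the restriction to \(P_\kappa\) in Lemma \ref{lem:second} is necessary. Up to a constant, \(\psi\) is the Fubini--Study potential \((n+1)\log(1+|z|^2)\).

\begin{remark}
The formula displayed after Theorem 1.1 in the 2020 preprint \cite{dBL} averages \(\ell_a\) over the section \(\{\langle\xi,\cdot\rangle=1/2\}\). It agrees with \eqref{eq:angles} up to the overall factor \(2(n+1)\), and the flat cones show that this factor should be included.
\end{remark}

\subsection{The conifold}

For the normals \((0,0,1)\), \((0,1,1)\), \((1,1,1)\), \((1,0,1)\), the function \(V\) is a constant multiple of
\[
\frac{\xi_3}{\xi_1\xi_2(\xi_3-\xi_1)(\xi_3-\xi_2)},
\]
see \cite[\S5.2]{dBL}. By \eqref{eq:angles} and \eqref{eq:gradV}, the four numbers \(\beta_a\) are
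\[
\frac1{\sigma_1}+\frac1{\sigma_2}-\frac1{\xi_3},\qquad \sigma_k\in\{\xi_k,\ \xi_3-\xi_k\}.
\]
At \(\xi=(3/2,3/2,3)\) they all equal \(1\), and we recover the smooth Calabi-Yau cone metric on the conifold.

\end{document}
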